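\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\lra}{\longleftrightarrow}
\newcommand{\lro}[1]{\xleftrightarrow{\,\,{#1}\,\,}}
\renewcommand{\Cap}{\mathrm{Cap}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[First-order asymptotics for loop percolation]{A short proof of the first-order asymptotics for loop percolation in five and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
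We give a short proof of Vogel's asymptotic formulas for the one-arm probability and the two-point function of loop percolation on $\Z^d$, $d\ge5$, in the whole regime of finite expected cluster size. Each formula comes from one recursive inequality, obtained by conditioning on the cluster inside a ball of fixed radius. No earlier estimate on loop percolation is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Loop percolation, introduced by Le Jan and Lemaire \cite{LJL13}, is the study of the clusters formed by a Poisson collection of random walk loops. It has long-range correlations and is tied to the Gaussian free field \cite{LJ11,Lup16}. Given $\alpha>0$, the model on $\Z^d$ is built in three steps.
\begin{itemize}
\item A \emph{loop} is a nearest-neighbor path $\omega=(\omega(0),\dots,\omega(\ell))$ with $\ell\ge2$ and $\omega(\ell)=\omega(0)$. Its mass is $\mu[\omega]=\ell^{-1}(2d)^{-\ell}$.
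\item The \emph{soup} $\eta$ is a Poisson point process of loops with intensity $\alpha\mu$. Its law is $\P=\P_\alpha$.
\item The \emph{open} edges are those crossed by a loop of $\eta$. We write $x\lra y$ if $x=y$ or an open path joins $x$ and $y$, and we put $\Ccal_0=\Ccal_0(\eta)=\{x\colon 0\lra x\}$.
\end{itemize}

Let $\alpha_\#=\sup\{\alpha>0\colon \E_\alpha[\#\Ccal_0]<\infty\}$. Chang and Sapozhnikov \cite{CS16} proved that $\alpha_\#=0$ for $d=3,4$ and $\alpha_\#>0$ for $d\ge5$. For $\alpha<\alpha_\#$ they showed that $\Ccal_0$ reaches distance $n$ with probability of order $n^{2-d}$ and contains $x$ with probability of order $|x|^{4-2d}$. They asked whether the rescaled probabilities converge. Vogel \cite{Vog25} proved that they do and identified the limits.

\medskip
\textbf{Our contribution.} We give a simpler proof of Vogel's two theorems. The argument in \cite{Vog25} locates a macroscopic loop in the cluster and then excludes the competing ways to connect. It needs exponential decay for the soup with bounded diameters, and estimates on the range of a large loop, on clusters with two large loops and on connections with a long detour. These are combined on several intermediate scales with the BK inequality and the bounds of \cite{CS16}.

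None of these ingredients is needed here. We fix a radius $r$ and reveal the cluster $K_r$ of the origin formed by the loops inside the ball of that radius. A long connection must begin with a loop that meets $K_r$ and leaves the ball. Either this loop goes almost all the way, or a fresh long connection starts from one of its vertices. For the one-arm probability $\pi$ this gives
\[
\pi(t)\le \text{(contribution of one loop)}+\delta_r\,\pi(\e t),
\]
where $\delta_r$ is the expected number of such vertices. Finite expected cluster size forces $\delta_r\to0$ as $r\to\infty$. The same inequality therefore gives both the order of decay and the exact constant. For the two-point function we do this at both endpoints. Since $r$ stays fixed while the distance grows, the loop measure has to be evaluated only for fixed finite sets, and one determinant expansion does that.

The method has clear predecessors. Inequalities of this kind go back to Hammersley, Simon and Lieb \cite{Ham57,Sim80,Lie80}. We derive ours by conditioning on a local cluster, as Duminil-Copin and Tassion do \cite{DT16}, and $\delta_r$ is an analogue of their $\varphi_p(S)$. Simon--Lieb inequalities were used by Newman and Spohn \cite{NS98} for the exact decay of correlations in the long-range Ising model, and in \cite{BCS07} for bounds in long-range percolation. See Aoun \cite{Aou21} for an account of these works and for the random-cluster model. A renormalization inequality that splits off one almost-crossing ball appears for Boolean percolation in \cite{DRT20}. The expected capacity of a local cluster is used for lower bounds in \cite[Section~6]{CS16}, and the determinant formula is Le Jan's \cite{LJ11}. Our lower bounds follow the idea of \cite{Vog25} of attaching one loop to localized clusters. The main simplification is in the upper bounds.

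\medskip
\textbf{Open questions.} We do not address whether $\alpha_\#$ equals the percolation threshold for $d\ge5$. The two agree on regular trees \cite{MS26,BDKM26}, and $\alpha_\#>1/2$ on $\Z^d$ for $d\ge5$ \cite{BDKM26}. For $d=4$ and small $\alpha$, the correction to $n^{-2}$ lies between two positive powers of $\log n$ \cite{CS16,Vog26}. Our argument does not apply in that dimension.

\section{Results}

For real $t>0$, let $B_t(x)=\{y\in\Z^d\colon|y-x|\le t\}$ be the Euclidean ball, and let $B_t=B_t(0)$. The boundary $\partial A$ consists of the vertices of $A$ that have a neighbor outside $A$. The notation $S\lro{\omega}A$ means that the loop $\omega$ meets both $S$ and $A$, and $f\sim g$ means $f/g\to1$. Let $X$ be simple random walk, with law $P_x$ when started at $x$. For a finite set $S$ and $y\in S$, put
\[
\Es_S(y)=P_y(X_j\notin S\text{ for all }j\ge1),\qquad
\Cap(S)=\sum_{y\in S}\Es_S(y),\qquad
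C_d=\frac{d\,\Gamma(d/2)}{(d-2)\pi^{d/2}}.
\]
The following are the two main theorems of \cite{Vog25}.

\begin{theorem}\label{thm:arm}
Let $d\ge5$ and $0<\alpha<\alpha_\#$. As $n\to\infty$,
\begin{equation}\label{eq:arm}
\P(0\lra\partial B_n)\sim\alpha C_d\,\E[\Cap(\Ccal_0)]\,n^{2-d}.
\end{equation}
Moreover, the events
\[
A_{k,n}=\bigl\{\exists\,\omega\in\eta\colon \Ccal_0(\eta\setminus\omega)\subseteq B_k\text{ and }\Ccal_0(\eta\setminus\omega)\lro{\omega}\partial B_n\bigr\},
\]
where $\eta\setminus\omega$ is $\eta$ with one copy of $\omega$ removed, satisfy
\begin{equation}\label{eq:cond}
\lim_{k\to\infty}\lim_{n\to\infty}\P(A_{k,n}\mid 0\lra\partial B_n)=1.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:two}
Let $d\ge5$ and $0<\alpha<\alpha_\#$. As $|x|\to\infty$,
\begin{equation}\label{eq:two}
\P(0\lra x)\sim\alpha C_d^2\,\E[\Cap(\Ccal_0)]^2\,|x|^{4-2d}.
\end{equation}
\end{theorem}

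\begin{remark}
The hypothesis $\alpha<\alpha_\#$ enters only through $\E[\#\Ccal_0]<\infty$, which it implies by monotonicity in $\alpha$. The inner limit in \eqref{eq:cond} is computed in \eqref{eq:inner}.
\end{remark}

\section{Proof}

\subsection{Background}

Throughout, $d\ge5$ and $0<\alpha<\alpha_\#$. In set notation a loop stands for the set of its vertices, and it \emph{leaves} $B$ if it is not contained in $B$. We write
\[
\tau(x)=\P(0\lra x),\qquad
\chi=\sum_{x\in\Z^d}\tau(x)=\E[\#\Ccal_0]<\infty,\qquad
\kappa=\E[\Cap(\Ccal_0)]\le\chi .
\]
A \emph{chain} from $S$ to $A$ is a sequence $\omega_1,\dots,\omega_m$ of loops of $\eta$ in which $\omega_1$ meets $S$, consecutive loops meet, and $\omega_m$ meets $A$. Two disjoint sets are joined by an open path if and only if there is a chain between them. In a shortest chain, only $\omega_1$ meets $S$ and only $\omega_m$ meets $A$.

Let $G$ be the Green function of $X$, and let $H_A=\inf\{j\ge0\colon X_j\in A\}$. We quote two facts about the random walk \cite[Theorem~4.3.1 and Proposition~4.6.4]{LL10}:
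\begin{align}
G(x,y)&\sim C_d|x-y|^{2-d}&&\text{as }|x-y|\to\infty,\label{eq:green}\\
P_x(H_S<\infty)&=\sum_{y\in S}G(x,y)\,\Es_S(y)&&\text{for finite $S$ and all }x\in\Z^d.\label{eq:last}
\end{align}
Both upper bounds will end with the following elementary lemma.

\begin{lemma}\label{lem:iter}
Let $p>0$, $\gamma\ge0$, $\e\in(0,1)$ and $0\le\delta<\e^p$. Suppose that $f\colon(0,\infty)\to[0,1]$ satisfies
\[
f(t)\le(\gamma+o(1))\,t^{-p}+\delta f(\e t)\qquad\text{as }t\to\infty .
\]
Then $\limsup_{t\to\infty}t^pf(t)\le\gamma/(1-\delta\e^{-p})$.
\end{lemma}

\begin{proof}
Put $g(t)=t^pf(t)$ and $q=\delta\e^{-p}<1$. Given $\gamma'>\gamma$, choose $t_0>0$ such that $g(t)\le\gamma'+q\,g(\e t)$ for $t\ge t_0$. Apply this $N$ times, where $N$ is minimal with $\e^Nt<t_0$. The result is $g(t)\le\gamma'/(1-q)+q^Nt_0^p$, and $N\to\infty$ as $t\to\infty$.
\end{proof}

\subsection{Results for the loop measure}

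Write $\mu(S,A)$ for the total mass of the loops that meet both $S$ and $A$. For a matrix $M$, write $M_S$ for its restriction to $S\times S$. Let $G^A$ be the Green function of the walk killed on hitting $A$. For a finite nonempty set $S$ disjoint from $A$, Le Jan's formula \cite[Chapter~4]{LJ11} states that
\begin{equation}\label{eq:det}
\mu[\omega\text{ meets $S$ and avoids }A]=\log\det G^A_S .
\end{equation}
We recall the proof, as in \cite[Section~2.3]{CS16}. If $Q$ is the transition matrix of $X$ and $V$ is finite, then
\[
\mu[\omega\subseteq V]=\sum_{\ell\ge1}\ell^{-1}\Tr\bigl((Q_V)^\ell\bigr)=-\log\det(I-Q_V).
\]
For $V\supseteq S$, the loops in $V$ that meet $S$ thus have mass $\log\bigl(\det(I-Q_{V\setminus S})/\det(I-Q_V)\bigr)$. By Jacobi's identity for minors, this is $\log\det\bigl((I-Q_V)^{-1}\bigr)_S$. Letting $V\uparrow\Z^d\setminus A$ gives \eqref{eq:det}.

\begin{lemma}\label{lem:loop}
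Fix finite nonempty sets $S,T\subset\Z^d$. As $t\to\infty$ and $|x|\to\infty$, respectively,
\[
\mu(S,\partial B_t)\sim C_d\,\Cap(S)\,t^{2-d},\qquad
\mu(S,x+T)\sim C_d^2\,\Cap(S)\,\Cap(T)\,|x|^{4-2d}.
\]
\end{lemma}

\begin{proof}
Let $A$ be $\partial B_t$ or $x+T$, and put $D=G_S-G^A_S$. Formula \eqref{eq:det} with the empty set in place of $A$ shows that $\det G_S\ge1$. Subtracting \eqref{eq:det} from that case gives
\[
\mu(S,A)=-\log\det\bigl(I-(G_S)^{-1}D\bigr).
\]
By the strong Markov property,
\[
D(a,b)=\sum_{y\in A}P_a(H_A<\infty,\,X_{H_A}=y)\,G(y,b),\qquad a,b\in S.
\]
If $A=\partial B_t$, then $A$ is hit almost surely, and $t-1<|y|\le t$ for $y\in A$. If $A=x+T$, then $P_a(H_A<\infty)\sim C_d\Cap(T)|x|^{2-d}$ by \eqref{eq:green} and \eqref{eq:last}. Hence, by \eqref{eq:green}, every entry of $D$ is asymptotic to $\sigma$, where $\sigma=C_dt^{2-d}$ in the first case and $\sigma=C_d^2\Cap(T)|x|^{4-2d}$ in the second. As $S$ is fixed and $\sigma\to0$,
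\[
\mu(S,A)=\Tr\bigl((G_S)^{-1}D\bigr)+O(\sigma^2)=\sigma\sum_{a,b\in S}(G_S)^{-1}(a,b)+o(\sigma).
\]
By \eqref{eq:last}, the vector $G_S\Es_S$ is identically one. So the last sum equals $\Cap(S)$, which is positive.
\end{proof}

Put $J(u)=\alpha\mu[0,u\in\omega]$. We have $J(u)\le\alpha\log G(0,0)$ by \eqref{eq:det}. Together with Lemma~\ref{lem:loop} for $S=T=\{0\}$, this gives a constant $c_1$ such that
\begin{equation}\label{eq:J}
J(u)\le c_1(1+|u|)^{4-2d}\qquad\text{for all }u\in\Z^d.
\end{equation}
In particular $J$ is summable, because $2d-4>d$.

\subsection{Proof of Theorem \ref{thm:arm}}

For an integer $r\ge1$, let $K_r(x)$ be the cluster of $x$ formed by the loops of $\eta$ contained in $B_r(x)$. Put $K_r=K_r(0)$. These random sets take finitely many values, so Lemma~\ref{lem:loop} can be averaged over them.

The event $\{K_r(x)=S\}$ says that the loops contained in $S$ connect $x$ to all of $S$, and that no loop contained in $B_r(x)$ meets both $S$ and its complement. This has two consequences.
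\begin{itemize}
\item[(a)] On this event, a loop of $\eta$ that meets both $S$ and its complement leaves $B_r(x)$.
\item[(b)] The event depends only on the loops that meet $S$ and are contained in $B_r(x)$. Conditionally on it, all other loops still form a Poisson process with their original intensity.
\end{itemize}
For $S\subseteq B_r$ and $u\in\Z^d$, define
\begin{gather*}
h_r(S,u)=\alpha\mu[\omega\text{ meets $S$, leaves $B_r$ and contains }u],\\
h_r(u)=\E[h_r(K_r,u)],\qquad
\delta_r=\sum_{u\in\Z^d}h_r(u),\qquad
\kappa_r=\E[\Cap(K_r)].
\end{gather*}

\begin{lemma}\label{lem:small}
As $r\to\infty$, we have $\kappa_r\to\kappa$ and $\delta_r\to0$. There is a constant $c_2$, independent of $r$, such that $h_r(u)\le c_2|u|^{4-2d}$ whenever $|u|\ge2r$.
\end{lemma}

\begin{proof}
The cluster $\Ccal_0$ is almost surely finite, so $K_r=\Ccal_0$ for all large $r$. Since $\Cap(K_r)\le\#\Ccal_0$, dominated convergence gives $\kappa_r\to\kappa$. Next, a union bound over the vertices $a\in K_r$ gives
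\begin{equation}\label{eq:h}
h_r(u)\le\sum_{a\in B_r}\tau(a)\,\alpha\mu[a,u\in\omega,\ \omega\not\subseteq B_r].
\end{equation}
The summand is at most $\tau(a)J(u-a)$, which is summable over $(a,u)\in\Z^d\times\Z^d$. For fixed $(a,u)$ it tends to zero as $r\to\infty$, since $J(u-a)<\infty$ and each loop is a finite set. Dominated convergence gives $\delta_r\to0$. Finally, if $|u|\ge2r$, then $|u-a|\ge|u|/2$ in \eqref{eq:h}. By \eqref{eq:J} we may take $c_2=2^{2d-4}c_1\chi$.
\end{proof}

\textbf{Upper bound.} Write $\pi(t)=\P(0\lra\partial B_t)$ for real $t>0$. Fix $r$ and $\e\in(0,1)$. Put $s=(1-\e)t$, and let $t$ be so large that $r+1<s<t-1$. We claim that
\begin{equation}\label{eq:rec1}
\pi(t)\le\alpha\,\E[\mu(K_r,\partial B_s)]+\delta_r\,\pi(\e t).
\end{equation}

Condition on $K_r=S$. A loop that meets both $S$ and $\partial B_s$ leaves $B_r$. By (b), the conditional probability that $\eta$ contains such a loop is at most $\alpha\mu(S,\partial B_s)$.

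Suppose that there is no such loop and that $0\lra\partial B_t$. Take a shortest chain $\omega_1,\dots,\omega_m$ from $S$ to $\partial B_t$. Then $\omega_1\subseteq B_s$, so $m\ge2$, and we can pick $u\in\omega_1\cap\omega_2$. The loops $\omega_2,\dots,\omega_m$ avoid $S$. In particular $u\notin S$, so $\omega_1$ leaves $B_r$ by (a). Also $B_{\e t}(u)\subseteq B_t$, so every path from $u$ to $\partial B_t$ meets $\partial B_{\e t}(u)$. Thus, for some $u$, both of the following events occur:
\begin{itemize}
\item some loop of $\eta$ meets $S$, leaves $B_r$ and contains $u$;
\item $u$ is connected to $\partial B_{\e t}(u)$ by loops that avoid $S$.
\end{itemize}
These events depend on disjoint families of loops, and by (b) the conditioning affects neither family. They are therefore conditionally independent, with probabilities at most $h_r(S,u)$ and $\pi(\e t)$. Summing over $u$ and averaging over $S$ proves \eqref{eq:rec1}.

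By Lemma~\ref{lem:loop}, the first term on the right of \eqref{eq:rec1} is asymptotic to $\alpha C_d\kappa_r(1-\e)^{2-d}t^{2-d}$. For large $r$ we have $\delta_r<\e^{d-2}$, and Lemma~\ref{lem:iter} yields
\[
\limsup_{t\to\infty}t^{d-2}\pi(t)\le\frac{\alpha C_d\kappa_r(1-\e)^{2-d}}{1-\delta_r\e^{2-d}}.
\]
Let $r\to\infty$ and then $\e\to0$. By Lemma~\ref{lem:small}, the right-hand side tends to $\alpha C_d\kappa$.

\medskip
\textbf{Lower bound and proof of \eqref{eq:cond}.} Let $n>k+1$. Let $N$ count, with multiplicity, the loops of $\eta$ that meet $K_k$ and $\partial B_n$. Let $N'$ count the remaining loops of $\eta$ that meet $K_k$ and leave $B_k$. In any configuration, $\Ccal_0\subseteq B_k$ holds if and only if $N=N'=0$, and then $\Ccal_0=K_k$. Removing a loop that meets $\partial B_n$ does not change $K_k$. Applying the criterion to $\eta\setminus\omega$ therefore shows that
\[
A_{k,n}=\{N=1,\ N'=0\}.
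\]
By (b), given $K_k=S$, the variables $N$ and $N'$ are independent, and $N$ is Poisson with mean $\alpha\mu(S,\partial B_n)$. For a Poisson variable, the probability of the value $1$ is the mean times the probability of the value $0$. Hence
\[
\P(A_{k,n})=\sum_{S\subseteq B_k}\alpha\mu(S,\partial B_n)\,\P(K_k=S,\ N=N'=0)
=\sum_{S\subseteq B_k}\alpha\mu(S,\partial B_n)\,\P(\Ccal_0=S).
\]
(This is an instance of the Mecke equation, which is the tool used in \cite{Vog25}.) Lemma~\ref{lem:loop} now gives
\begin{equation}\label{eq:Akn}
\lim_{n\to\infty}n^{d-2}\,\P(A_{k,n})=\alpha C_d\,\E[\Cap(\Ccal_0);\,\Ccal_0\subseteq B_k].
\end{equation}
The right-hand side increases to $\alpha C_d\kappa$ as $k\to\infty$. Since $A_{k,n}\subseteq\{0\lra\partial B_n\}$, this completes the proof of \eqref{eq:arm}. Combining \eqref{eq:Akn} with \eqref{eq:arm}, we find
\begin{equation}\label{eq:inner}
\lim_{n\to\infty}\P(A_{k,n}\mid0\lra\partial B_n)=\frac{\E[\Cap(\Ccal_0);\,\Ccal_0\subseteq B_k]}{\E[\Cap(\Ccal_0)]},
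\end{equation}
and \eqref{eq:cond} follows. \qed

\subsection{Proof of Theorem \ref{thm:two}}

Put $p=2d-4$. Fix $r$ and let $|x|>2r$. The balls $B_r$ and $B_r(x)$ are disjoint, so $K_r$ and $K_r(x)-x$ are independent and have the same law. Let $F_x$ be the event that a single loop of $\eta$ meets both $K_r$ and $K_r(x)$. Such a loop leaves both balls. By (b) and Lemma~\ref{lem:loop},
\begin{equation}\label{eq:F}
\P(F_x)=\E\bigl[1-e^{-\alpha\mu(K_r,K_r(x))}\bigr]\sim\alpha C_d^2\kappa_r^2\,|x|^{-p}\qquad\text{as }|x|\to\infty.
\end{equation}

\textbf{Lower bound.} We have $\tau(x)\ge\P(F_x)$. Letting $|x|\to\infty$ and then $r\to\infty$ gives $\liminf_{|x|\to\infty}|x|^p\tau(x)\ge\alpha C_d^2\kappa^2$.

\medskip
\textbf{Upper bound.} The counterpart of \eqref{eq:rec1} is
\begin{equation}\label{eq:rec2}
\tau(x)\le\P(F_x)+\sum_{u,v\in\Z^d}h_r(u)\,\tau(v-u)\,h_r(v-x).
\end{equation}
To prove it, condition on $K_r=S$ and $K_r(x)=x+T$. Suppose that $0\lra x$ and that $F_x$ fails. A shortest chain $\omega_1,\dots,\omega_m$ from $S$ to $x+T$ then has $m\ge2$. Pick $u\in\omega_1\cap\omega_2$ and $v\in\omega_{m-1}\cap\omega_m$, with $u=v$ if $m=2$. Only $\omega_1$ meets $S$ and only $\omega_m$ meets $x+T$, so $u\notin S$ and $v\notin x+T$. By (a), the following three events occur:
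\begin{itemize}
\item some loop of $\eta$ meets $S$, avoids $x+T$, leaves $B_r$ and contains $u$;
\item $u=v$, or $u$ is connected to $v$ by loops that avoid both $S$ and $x+T$;
\item some loop of $\eta$ meets $x+T$, avoids $S$, leaves $B_r(x)$ and contains $v$.
\end{itemize}
For fixed $u$ and $v$, these events depend on three disjoint families of loops, and by (b) the conditioning affects none of them. Their intersection thus has conditional probability at most $h_r(S,u)\,\tau(v-u)\,h_r(T,v-x)$. Summing over $u,v$ and averaging over the two independent clusters proves \eqref{eq:rec2}.

Put $f(t)=\sup_{|y|\ge t}\tau(y)$, and let $|x|\ge t\ge6r$. In each term of the sum in \eqref{eq:rec2}, one of $|u|$, $|v-u|$ and $|v-x|$ is at least $t/3$. By Lemma~\ref{lem:small}, the terms with $|u|\ge t/3$ contribute at most $c_2(t/3)^{-p}\chi\delta_r$, and so do those with $|v-x|\ge t/3$. The terms with $|v-u|\ge t/3$ contribute at most $\delta_r^2f(t/3)$. Taking the supremum over $|x|\ge t$ and using \eqref{eq:F}, we obtain
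\[
f(t)\le\bigl(\alpha C_d^2\kappa_r^2+2\cdot3^pc_2\chi\delta_r+o(1)\bigr)\,t^{-p}+\delta_r^2f(t/3)\qquad\text{as }t\to\infty.
\]
For large $r$ we have $\delta_r^2<3^{-p}$. Since $\tau(x)\le f(|x|)$, Lemma~\ref{lem:iter} with $\e=1/3$ yields
\[
\limsup_{|x|\to\infty}|x|^p\tau(x)\le\frac{\alpha C_d^2\kappa_r^2+2\cdot3^pc_2\chi\delta_r}{1-3^p\delta_r^2}.
\]
By Lemma~\ref{lem:small}, the right-hand side tends to $\alpha C_d^2\kappa^2$ as $r\to\infty$. This proves \eqref{eq:two}. \qed

\begin{thebibliography}{BDKM26}

\bibitem[Aou21]{Aou21}
Y.~Aoun, \emph{Sharp asymptotics of correlation functions in the subcritical long-range random-cluster and Potts models}, Electron. Commun. Probab. \textbf{26} (2021), paper no.~22.

\bibitem[BCS07]{BCS07}
G.~A. Braga, L.~M. Cioletti and R.~Sanchis, \emph{Decay properties of the connectivity for mixed long range percolation models on $\Z^d$}, J. Stat. Phys. \textbf{129} (2007), 587--591.

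\bibitem[BDKM26]{BDKM26}
V.~Betz, A.~Drewitz, A.~Klippel and C.~M\"onch, \emph{(Non-)coincidence of critical parameters for Poisson zoos and loop soup percolation on $\Z^d$, $d>4$, and $\mathbb T_d$, $d\ge3$}, arXiv:2608.11198.

\bibitem[CS16]{CS16}
Y.~Chang and A.~Sapozhnikov, \emph{Phase transition in loop percolation}, Probab. Theory Related Fields \textbf{164} (2016), 979--1025.

\bibitem[DRT20]{DRT20}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion, \emph{Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set}, Ann. H. Lebesgue \textbf{3} (2020), 677--700.

\bibitem[DT16]{DT16}
H.~Duminil-Copin and V.~Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. \textbf{343} (2016), 725--745.

\bibitem[Ham57]{Ham57}
J.~M. Hammersley, \emph{Percolation processes: lower bounds for the critical probability}, Ann. Math. Statist. \textbf{28} (1957), 790--795.

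\bibitem[Lie80]{Lie80}
E.~H. Lieb, \emph{A refinement of Simon's correlation inequality}, Comm. Math. Phys. \textbf{77} (1980), 127--135.

\bibitem[LJ11]{LJ11}
Y.~Le Jan, \emph{Markov paths, loops and fields}, Lecture Notes in Mathematics 2026, Springer, 2011.

\bibitem[LJL13]{LJL13}
Y.~Le Jan and S.~Lemaire, \emph{Markovian loop clusters on graphs}, Illinois J. Math. \textbf{57} (2013), 525--558.

\bibitem[LL10]{LL10}
G.~F. Lawler and V.~Limic, \emph{Random walk: a modern introduction}, Cambridge University Press, 2010.

\bibitem[Lup16]{Lup16}
T.~Lupu, \emph{From loop clusters and random interlacements to the free field}, Ann. Probab. \textbf{44} (2016), 2117--2146.

\bibitem[MS26]{MS26}
L.~Makowiec and A.~Sapozhnikov, \emph{Critical curve of loop percolation on the $d$-regular tree}, arXiv:2606.27520.

\bibitem[NS98]{NS98}
C.~M. Newman and H.~Spohn, \emph{The Shiba relation for the spin-boson model and asymptotic decay in ferromagnetic Ising models}, unpublished, 1998; cited after \cite{Aou21}.

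\bibitem[Sim80]{Sim80}
B.~Simon, \emph{Correlation inequalities and the decay of correlations in ferromagnets}, Comm. Math. Phys. \textbf{77} (1980), 111--126.

\bibitem[Vog25]{Vog25}
Q.~Vogel, \emph{1+O(1) asymptotics for loop percolation in five and higher dimensions}, arXiv:2508.09291.

\bibitem[Vog26]{Vog26}
Q.~Vogel, \emph{Logarithmic corrections for four-dimensional loop percolation}, arXiv:2611.06691.

\end{thebibliography}

\end{document}
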